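\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\mf}{\operatorname{MF-rank}}
\newcommand{\mcm}{\operatorname{MCM-rank}}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}

\title{Generic matrix factorizations via the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

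\begin{document}
\begin{abstract}
We give a short, elementary proof of Erman's theorem that the Buchweitz--Greuel--Schreyer Conjecture holds for generic forms of fixed degree and strength. The proof linearizes a matrix factorization at a common zero of its entries. It works in every characteristic, and it makes both the open set and the bound on secondary strength explicit.
\end{abstract}

\maketitle

\section{Introduction}

The following is Conjecture A of Buchweitz, Greuel and Schreyer~\cite{bgs}.

\begin{conj}\label{conj:bgs}
Let $P/f$ be a hypersurface ring, where $P$ is regular local with algebraically closed residue field. If the singular locus has codimension $\sigma$ in $\operatorname{Spec}(P/f)$, then every nonfree maximal Cohen--Macaulay $P/f$-module has rank at least $2^{e(f)}$, where $e(f):=\lfloor(\sigma-2)/2\rfloor$.
\end{conj}

By Eisenbud's work~\cite{eisenbud}, this is a problem about \defi{matrix factorizations}: pairs $(\phi,\psi)$ of $m\times m$ matrices with $\phi\psi=\psi\phi=f\cdot\id$. One calls $m\geq 1$ the \defi{rank}, and says that the pair is \defi{reduced} if its entries lie in the maximal ideal. For a form $f$, let $\mf(f)$ be the least rank of a reduced homogeneous matrix factorization. Let $\mcm(f)$ be the least $r$ such that one of these factorizations has $\det\phi$ equal to a scalar times $f^r$. When $f$ is irreducible, this exponent is the rank of the module $\coker\phi$.

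Quadrics are well understood~\cite{knorrer,beh}. For Ulrich bundles on smooth hypersurfaces there are lower bounds in~\cite{bes,lrt}, and the preprint~\cite{ktheory} obtains the predicted bound for such bundles in even degree and characteristic zero. Our subject is a theorem of Erman~\cite{erman}, which covers all graded maximal Cohen--Macaulay modules on certain singular hypersurfaces.

Let $k$ be an algebraically closed field and let $S=k[z_0,z_1,\dots]$. The \defi{strength} of a form $f\in S$ is the least $s$ such that $f=\sum_{i=0}^s g_ih_i$ with all $g_i,h_i$ homogeneous of positive degree. Write $\bS_{d,s}$ for the space of forms of degree $d$ and strength at most $s$.

\begin{thm}[{\cite[Theorem 1.2]{erman}}]\label{thm:main}
Let $d\geq 2$ and $s\geq 1$. The inequalities $\mf(f)\geq 2^{e(f)+1}$ and $\mcm(f)\geq 2^{e(f)}$ hold for all $f$ in a dense open subset of $\bS_{d,s}$.
\end{thm}

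Erman derives this from a more precise statement, which uses the following notions.

\begin{defn}
The \defi{collective strength} of a list of forms is the least strength of a nontrivial linear combination of members of the list having a common degree. For $f$ of strength $s$, the \defi{secondary strength} is the largest collective strength of a list $g_0,\dots,g_s,h_0,\dots,h_s$ with $f=\sum_{i=0}^s g_ih_i$.
\end{defn}

We prove that statement too. In~\cite[Theorem 1.4]{erman} the threshold is ineffective, while here it is $d^34^s$.

\begin{thm}\label{thm:secondary}
Let $d\geq 2$ and $s\geq 1$. A form $f$ of degree $d$, strength $s$ and secondary strength at least $d^34^s$ has $\mf(f)=2^s$ and $\mcm(f)=2^{s-1}$.
\end{thm}

The guiding idea, due to Erman, is that such an $f$ should resemble the quadric $\sum_{i=0}^s x_iy_i$. He makes this precise by taking an ultraproduct of hypothetical counterexamples. The theorem of Erman, Sam and Snowden~\cite{ess} that the ultraproduct is a polynomial ring turns the $g_i$ and $h_i$ into variables, and the theory of quadrics~\cite{knorrer,beh} then gives a contradiction. To our knowledge this has been the only proof.

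We find the quadric instead as a tangent cone of $V(f)$. The entries of a reduced factorization of rank $m$ vanish together in codimension at most $2m^2$. So if $m$ is small, they have a common zero $p$ at which the Hessian of $f$ has rank at least $2s+2$. The linear terms of $\phi$ and $\psi$ at $p$ factor the quadratic term of $f$, and linear algebra gives $m\geq 2^s$. Comparing orders of vanishing at $p$ gives $2r\geq m$. The Hessian condition that we need is itself open, so Theorem~\ref{thm:main} does not pass through secondary strength. Theorem~\ref{thm:secondary} takes one more Taylor expansion. The only outside facts used are Krull's height theorem, semicontinuity of fiber dimension, the local equations of a variety at a smooth point, and the normal form of a quadratic form.

Several ingredients have precedents. Lower bounds on matrix size have been obtained from the singular locus in~\cite{bes,abv}, and from the Hessian at a well-chosen point in~\cite{mr}. Lemma~\ref{lem:clifford} is the classical dimension bound for Clifford modules; see~\cite{beh}. Lemma~\ref{lem:taylor} is an effective form of part of Ananyan and Hochster's~\cite[Theorem A]{ah}. Kazhdan, Lampert and Polishchuk~\cite{klp} proved such a bound for forms of a single degree not divisible by the characteristic. We borrow from them the device of expanding at a smooth point, which they develop from work of Schmidt~\cite{schmidt}. Both lemmas are proved in full below.

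\section{Notation}

The characteristic of $k$ is arbitrary. Throughout, we fix $d\geq 2$ and $s\geq 1$ and set
\[
M:=d\,2^{s-1},\qquad c:=2M^2.
\]
Note that $M\geq 2^s$, that $c\geq 2s+2$, and that $2dc=d^34^s$. The zero form has strength $-1$, and a nonzero linear form has infinite strength.

Let $\bS_d$ be the space of forms of degree $d$ in $S$, and let $\bS_d^{(n)}$ be the affine space of those in $k[z_0,\dots,z_n]$. As in~\cite{erman}, a subset of $\bS_d$ is open if it meets every $\bS_d^{(n)}$ in a Zariski open set, and $\bS_{d,s}$ carries the induced topology.

Each argument involves finitely many polynomials, which we regard as functions on $k^{n+1}$ for a sufficiently large $n$. We write $\nabla f$ for the gradient and $\Hess f$ for the matrix of second partial derivatives. For $f\in\bS_d$ and for a list of forms $\bu=(u_1,\dots,u_t)$ of positive degrees, define
\begin{align*}
D(f)&:=\{p : \nabla f(p)=0 \text{ and } \rank \Hess f(p)<2s+2\},\\
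\Delta(\bu)&:=\{p : \nabla u_1(p),\dots,\nabla u_t(p)\text{ are linearly dependent}\}.
\end{align*}
These sets are cut out by homogeneous equations, so each of their irreducible components contains the origin. The empty set has codimension $\infty$. Adjoining a variable multiplies $D(f)$, $\Delta(\bu)$ and the singular locus of $V(f)$ by a line, so their codimensions do not depend on $n$. We may therefore define
\[
\bU:=\{f\in\bS_d:\codim D(f)\geq c\}.
\]
The dense open set in Theorem~\ref{thm:main} will be $\bU\cap\bS_{d,s}$.

\section{Basics on $\bU$}

\begin{lemma}\label{lem:open}
The set $\bU$ is open in $\bS_d$.
\end{lemma}
\begin{proof}
The pairs $(f,p)$ with $p\in D(f)$ form a closed subset of $\bS_d^{(n)}\times k^{n+1}$. By upper semicontinuity of fiber dimension~\cite[13.1.3]{ega}, so do those pairs for which, in addition, $\dim_pD(f)>n+1-c$. Every component of $D(f)$ contains the origin, so the preimage of the latter set under $f\mapsto(f,0)$ is $\bS_d^{(n)}\setminus\bU$.
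\end{proof}

\begin{lemma}\label{lem:jacobian}
Let $f=\sum_{i=0}^s g_ih_i\in\bS_d$ and let $\bu=(g_0,\dots,g_s,h_0,\dots,h_s)$. Then $D(f)\subseteq\Delta(\bu)$. In particular, $f\in\bU$ if $\codim\Delta(\bu)\geq c$.
\end{lemma}
\begin{proof}
Suppose that $p\notin\Delta(\bu)$ and $\nabla f(p)=0$. Since $\nabla f=\sum_i(h_i\nabla g_i+g_i\nabla h_i)$, all the $g_i$ and $h_i$ vanish at $p$. The quadratic term of $f(p+v)$ is therefore $\sum_{i=0}^s x_iy_i$, where $x_i=\nabla g_i(p)\cdot v$ and $y_i=\nabla h_i(p)\cdot v$ are $2s+2$ independent linear forms in $v$. Thus $\Hess f(p)$ has rank $2s+2$, and $p\notin D(f)$.
\end{proof}

\begin{cor}\label{cor:dense}
The set $\bU\cap\bS_{d,s}$ is dense in $\bS_{d,s}$.
\end{cor}
\begin{proof}
Let $f=\sum_{i=0}^s g_ih_i\in\bS_{d,s}$. If necessary, pad the sum with zero factors, regarded as having degrees $1$ and $d-1$. For each of the $2s+2$ factors $u$, let $u'$ be a sum of $c$ squarefree monomials of degree $\deg u$ in new variables, with no new variable used twice anywhere. Each monomial of $u'$ is a variable times a partial derivative of $u'$. Hence all $c$ monomials vanish on $V(\nabla u')$, and so $\codim V(\nabla u')\geq c$. For $\tau\in k$, put
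\[
f_\tau:=\sum_{i=0}^s(g_i+\tau g_i')(h_i+\tau h_i')\in\bS_{d,s}.
\]
Let $\tau\neq 0$, and suppose that $\sum_u\lambda_u\nabla(u+\tau u')(p)=0$. The coordinates belonging to the variables of $u'$ give $\lambda_u\nabla u'(p)=0$ for each $u$. So the gradients of the $u+\tau u'$ are independent outside $\bigcup_uV(\nabla u')$, and $f_\tau\in\bU$ by Lemma~\ref{lem:jacobian}. As $\tau\mapsto f_\tau$ is a morphism from the affine line to some $\bS_d^{(n)}$, the form $f=f_0$ lies in the closure of $\bU\cap\bS_{d,s}$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:secondary}.

\begin{lemma}\label{lem:taylor}
Let $\bu=(u_1,\dots,u_t)$ be forms with degrees between $1$ and $d$. If $\codim\Delta(\bu)\leq b$, then $\bu$ has collective strength less than $d(b+t)$.
\end{lemma}
\begin{proof}
Every component of $\Delta(\bu)$ contains the origin, where the $u_i$ vanish. By Krull's theorem, $\Delta(\bu)\cap V(\bu)$ therefore contains an irreducible closed subvariety $Z$ of codimension $a\leq b+t$ in $k^{n+1}$. Choose a smooth point $p$ of $Z$. In the local ring of $k^{n+1}$ at $p$, the ideal of $Z$ has generators $y_1,\dots,y_a$ whose gradients at $p$ are independent.

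Since $p\in\Delta(\bu)$, some combination $u=\sum_i\lambda_iu_i$, with the $\lambda_i$ not all zero, has $\nabla u(p)=0$. This polynomial vanishes on $Z$, so $u=\sum_j y_jw_j$ in the local ring. From $0=\nabla u(p)=\sum_jw_j(p)\nabla y_j(p)$ we get $w_j(p)=0$ for all $j$.

Let $\ell$ be the largest degree of a $u_i$ with $\lambda_i\neq0$. Write $[w]_\nu$ for the part of degree $\nu$ of the power series $w(p+v)\in k[[v_0,\dots,v_n]]$. Translation does not change the top-degree part of a polynomial, and the series of $y_j$ and $w_j$ have no constant terms. Hence
\[
\sum_{\deg u_i=\ell}\lambda_iu_i(v)=[u]_\ell=\sum_{j=1}^a\sum_{\nu=1}^{\ell-1}[y_j]_\nu\,[w_j]_{\ell-\nu}.
\]
The right side is a sum of $a(\ell-1)<d(b+t)$ products of forms of positive degree.
\end{proof}

\section{Proof of Main Results}

\begin{lemma}\label{lem:clifford}
Let $q$ be a quadratic form with $\rank\Hess q\geq 2s+2$. If $A$ and $B$ are $m\times m$ matrices of linear forms with $AB=BA=q\cdot\id$, then $2^s$ divides $m$.
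\end{lemma}
\begin{proof}
Over an algebraically closed field of any characteristic, there are coordinates in which $q$ is $\sum_{i=0}^{a}x_iy_i$ or $\sum_{i=0}^a x_iy_i+w^2$. The rank hypothesis forces $a\geq s$. Setting the surplus variables to zero, we may assume that the only variables are $x_0,y_0,\dots,x_s,y_s$ and that $q=\sum_{i=0}^s x_iy_i$. Write
\[
\begin{pmatrix}0&A\\B&0\end{pmatrix}=\sum_{i=0}^s(x_iX_i+y_iY_i),
\]
where the $X_i$ and $Y_i$ are operators on $k^{2m}$. The square of this matrix is $q\cdot\id$. Comparing coefficients gives $X_i^2=Y_i^2=0$ and $X_iY_i+Y_iX_i=\id$, and shows that operators with different indices anticommute.

These relations give $\ker X_s=\im X_s$, since $\xi=X_sY_s\xi$ whenever $X_s\xi=0$. So $\ker X_s$ has half the dimension of the whole space. The $X_i$ and $Y_i$ with $i<s$ preserve $\ker X_s$ and satisfy the same relations on it. We can thus halve the dimension $s+1$ times, and $2^{s+1}$ divides $2m$.
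\end{proof}

\begin{prop}\label{prop:key}
If $f\in\bU$, then $\mf(f)\geq 2^s$ and $\mcm(f)\geq 2^{s-1}$.
\end{prop}
\begin{proof}
Note that $f\neq 0$, because $D(0)$ is the whole space. Let $(\phi,\psi)$ be a reduced matrix factorization of $f$ of rank $m$; then $\det\phi\neq0$. We must show that $m\geq 2^s$, and that $r\geq 2^{s-1}$ if $\det\phi$ is a scalar times $f^r$.

The entries of $\phi$ vanish at the origin, so $\det\phi$ vanishes there to order at least $m$, which gives $dr\geq m$. Both claims follow if $m\geq M=d\,2^{s-1}$.

Now assume $m<M$. The $2m^2$ entries of $\phi$ and $\psi$ vanish at the origin, so by Krull's theorem their common zero locus has codimension at most $2m^2<c$. It therefore contains a point $p\notin D(f)$. Let $A(v)$ and $B(v)$ be the linear terms of $\phi(p+v)$ and $\psi(p+v)$. From $\phi\psi=\psi\phi=f\cdot\id$ we see that $f(p+v)$ has no constant or linear term, and that its quadratic term $q$ satisfies
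\[
AB=BA=q\cdot\id.
\]
Since $\nabla f(p)=0$ and $p\notin D(f)$, the matrix $\Hess q=\Hess f(p)$ has rank at least $2s+2$. Lemma~\ref{lem:clifford} gives $m\geq 2^s$. Finally, $f^r$ vanishes at $p$ to order exactly $2r$ because $q\neq0$, while $\det\phi$ vanishes there to order at least $m$. Hence $2r\geq m\geq 2^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:open} and Corollary~\ref{cor:dense}, the set $\bU\cap\bS_{d,s}$ is open and dense in $\bS_{d,s}$. Let $f=\sum_{i=0}^s g_ih_i$ belong to it. The hypersurface $V(f)$ is singular along $V(g_0,\dots,g_s,h_0,\dots,h_s)$, which has codimension at most $2s+1$ in $V(f)$ by Krull's theorem. Thus $e(f)\leq s-1$, and Proposition~\ref{prop:key} gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secondary}]
Write $f=\sum_{i=0}^s g_ih_i$, where the list $\bu$ of the $2s+2$ factors has collective strength at least $d^34^s=2dc\geq d(c+2s+2)$. Lemma~\ref{lem:taylor} gives $\codim\Delta(\bu)>c$. So $f\in\bU$ by Lemma~\ref{lem:jacobian}, and Proposition~\ref{prop:key} gives the lower bounds.

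The upper bounds come from the standard Koszul factorization; compare~\cite[\S2.1]{bgs}. On the exterior algebra over $S$ with generators $\epsilon_0,\dots,\epsilon_s$, let $\iota_i$ be contraction with the basis vector dual to $\epsilon_i$, and set
\[
\delta(\omega):=\sum_{i=0}^s\bigl(g_i\,\epsilon_i\wedge\omega+h_i\,\iota_i\omega\bigr).
\]
Then $\delta^2=f\cdot\id$, and $\delta$ exchanges the even and odd parts, each of which is free of rank $2^s$. Its two components $\phi,\psi$ form a reduced matrix factorization of rank $2^s$. This factorization is homogeneous, since $\delta$ has degree $d/2$ when we put $\deg\epsilon_i=d/2-\deg g_i$; shifting the odd part by $d/2$ makes all degrees integers.

As $f$ has strength $s\geq1$, it is irreducible. The equation $\det\phi\cdot\det\psi=f^{2^s}$ then shows that both determinants are scalars times powers of $f$. One of the two exponents is at most $2^{s-1}$, and we may interchange $\phi$ and $\psi$. Hence $\mf(f)\leq 2^s$ and $\mcm(f)\leq 2^{s-1}$.
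\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:key} never uses the grading on $\phi$ and $\psi$. The lower bounds hold for every factorization of $f\in\bU$ by matrices of polynomials without constant term.
\end{remark}

\end{document}
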